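\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{bthm}{Theorem}
\newtheorem{bcor}{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\def\P{\mathbb P}
\def\O{\mathcal O}
\def\A{\mathcal A}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\G{\mathcal G}
\def\H{\mathcal H}
\def\J{\mathcal J}
\def\L{\mathcal L}
\def\M{\mathcal M}
\def\R{\mathcal R}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

\title[Ulrich bundles with $c_2(\E)^2=0$ and products of Chern classes]{Ulrich bundles with $c_2(\E)^2=0$ and vanishing of products of Chern classes}
\author{Claude}
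\date{Autonomous unpublished manuscript}

\begin{abstract}
We complete the classification of Ulrich bundles $\E$ with $c_2(\E)^2=0$ on varieties of dimension $n\ge4$. More generally, we determine when $c_k(\E)^m=0$ for $m\ge2$ and $n\ge km+k-2$, a range containing all powers of $c_2(\E)$. When the Picard number is one, we show that a product of nonzero Chern classes of degree at most $n$ is nonzero, with one exception. We also classify Ulrich bundles with $c_3(\E)=0$ and, in every rank, disconnected Ulrich subvarieties of positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\P^N$ be a smooth irreducible variety of dimension $n$. A rank $r$ bundle $\E$ on $X$ is Ulrich if $\E(-p)$ has no cohomology for $1\le p\le n$. Such a bundle is globally generated, and the vanishing of a product of its Chern classes is a strong condition on both $X$ and $\E$.

Motivated by the connectedness of Ulrich subvarieties, Buttinelli, Lopez and Vacca classified Ulrich bundles with $c_2(\E)=0$ in \cite[Thm.~2]{blv1}. In \cite[Thm.~3]{blv2} they gave an almost complete classification of those with $c_2(\E)^2=0$ and $n\ge4$. When $c_1(\E)^4\ne0$, their theorem leaves open the case $r=2$, in all dimensions, and the case in which $n=4$ and $\det\E$ is not ample. When $c_1(\E)^4=0$ and $n=4$, it refers to the list of possibilities in \cite[Thm.~1]{lms}.

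Our first result is the full classification. The triples in (ii) and (iii) are pull-backs under a fibration in linear spaces, see Definition \ref{triples}.

\begin{bthm}\label{main}
Let $X\subset\P^N$ be a smooth irreducible variety of dimension $n\ge4$ and let $\E$ be a bundle of rank $r\ge2$ on $X$. Then $\E$ is Ulrich with $c_2(\E)^2=0$ if and only if $(X,\O_X(1),\E)$ is one of the following:
\begin{itemize}
\item[(i)] $(\P^n,\O_{\P^n}(1),\O_{\P^n}^{\oplus r})$.
\item[(ii)] A linear Ulrich triple over a curve, a surface or a threefold.
\item[(iii)] An almost linear Ulrich triple (so that $n=4$).
\item[(iv)] An Ulrich extension over a curve. That is, $(X,\O_X(1))$ is a linear $\P^{n-1}$-bundle $\pi:\P(\F)\to B$ over a smooth curve and there is an exact sequence
$$0\to\O_X(1)\otimes\pi^*\A\to\E\to\pi^*(\G(\det\F))\to0$$
where $\A,\G$ are bundles on $B$ of ranks $1,r-1$ with no cohomology.
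\end{itemize}
\end{bthm}

We have $c_1(\E)^4=0$ in (i)--(iii), while $\det\E$ is ample in (iv). The bundles in (iv) are those of \cite[Ex.~10.1]{blv1} and \cite[Lemma 7.3(i)]{blv2}. Thus rank two gives nothing new, and the fourfolds that could not be excluded in \cite[Thm.~3(iv)]{blv2} do not exist. An instance of (iii) is \cite[Ex.~8.2]{blv2}.

We deduce Theorem \ref{main} from a statement about general products of Chern classes.

\begin{bthm}\label{prod}
Let $X\subset\P^N$ be a smooth irreducible variety of dimension $n$ and let $\E$ be a rank $r$ Ulrich bundle on $X$. Let $m\ge2$, let $r\ge k_1\ge\dots\ge k_m\ge1$ and set $w=k_1+\dots+k_m$. Suppose that either $k_1=\dots=k_m$ or $c_{k_1}(\E)\cdots c_{k_{m-1}}(\E)\ne0$, and that
$$n\ge\max\{w,\ w+k_m-2\}.$$
Then $c_{k_1}(\E)\cdots c_{k_m}(\E)=0$ if and only if there are integers $b,s\ge0$ with
$$b+ms<w$$
such that a general point of $X$ lies on a linear space $F\subseteq X$ of codimension $b$, with trivial normal bundle, on which $\E$ has a trivial direct summand of rank $r-s$.
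\end{bthm}

For $k_m\le2$ the bound on $n$ only excludes products that vanish for dimension reasons. In particular, we can treat all powers of $c_2(\E)$.

\begin{bcor}\label{powers}
Let $m\ge2$, let $X\subset\P^N$ be a smooth irreducible variety of dimension $n\ge2m$ and let $\E$ be an Ulrich bundle of rank $r\ge2$ on $X$. Then $c_2(\E)^m=0$ if and only if one of the following holds:
\begin{itemize}
\item[(i)] $c_1(\E)^{2m}=0$.
\item[(ii)] $(X,\O_X(1))$ is a linear $\P^{n-b}$-bundle $\pi:X\to B$ with $1\le b\le m-1$, and there is an exact sequence $0\to\L\to\E\to\pi^*\H\to0$, where $\L$ is a line bundle and $\H$ is a bundle on $B$.
\end{itemize}
\end{bcor}

For $k_m\ge3$ some bound on $n$ is needed, and the one in Theorem \ref{prod} is sharp for $c_3(\E)^2$, see Example \ref{spinor}. When the Picard number is one, we can remove the bound and find all exceptions.

\begin{bthm}\label{picone}
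Let $X\subset\P^N$ be a smooth irreducible variety of dimension $n$ with $\rho(X)=1$ and let $\E$ be an Ulrich bundle on $X$. Then any product of nonzero Chern classes of $\E$ of total degree at most $n$ is nonzero, except for $c_3(\E)^2$ when $X$ is a six-dimensional quadric and $\E$ is a spinor bundle.
\end{bthm}

The case of $c_2(\E)^2$ is in \cite[Cor.~1]{blv2}. The analogous problem for the top Segre class, that is for bigness, was recently solved by Lopez and Takahashi \cite{lt}. We do not have a classification when $\rho(X)\ge2$ and $w\le n\le w+k_m-3$.

Next, consider Ulrich bundles with $c_3(\E)=0$. By \cite[Thm.~2]{blv2}, if $r,n\ge3$ and $\deg X\ge2$, then $X$ is a linear bundle over a curve or a surface, or a hyperquadric fibration over a curve. We determine the bundles.

\begin{bthm}\label{c3}
Let $X\subset\P^N$ be a smooth irreducible variety of dimension $n\ge3$ and let $\E$ be a bundle of rank $r\ge3$ on $X$. Then $\E$ is Ulrich with $c_3(\E)=0$ if and only if $(X,\O_X(1),\E)$ is $(\P^n,\O_{\P^n}(1),\O_{\P^n}^{\oplus r})$, a linear Ulrich triple over a curve or a surface, or an Ulrich extension over a curve.
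\end{bthm}

Finally, we settle the connectedness of Ulrich subvarieties (see Section \ref{sulr}) for $n\ge3$. This completes \cite[Cor.~2 and 3]{blv2} and includes rank two, where connectedness is not detected by $c_3(\E)$.

\begin{bcor}\label{conn}
Let $X\subset\P^N$ be a smooth irreducible variety of dimension $n\ge3$ and let $\E$ be an Ulrich bundle on $X$ with $c_2(\E)\ne0$. The Ulrich subvarieties associated to $\E$ are disconnected if and only if $(X,\O_X(1),\E)$ is one of the following:
\begin{itemize}
\item[(i)] An Ulrich extension over a curve.
\item[(ii)] A linear Ulrich triple over a surface, other than $(\P^1\times\P^2,\O(1,1),\O(0,1)^{\oplus2})$.
\end{itemize}
In these cases they are disjoint unions of linear spaces of dimension $n-2$.
\end{bcor}

The method of \cite{blv2} is to extend to $X$ a fibration of a divisor in $|\det\E|$, which requires positivity of $\det\E$. We study instead the common zero locus $Z$ of $m$ general sections vanishing at a general point. If a product of Chern classes vanishes, then $Z$ has excess dimension. By a theorem of Lopez and Sierra \cite{ls}, on which the whole paper relies, $Z$ then lies in a linear space contained in $X$. The main step, Proposition \ref{key}, shows that this linear space is large. For globally generated bundles, vanishing conditions such as $c_2(\E)=0$ were studied by infinitesimal methods by Bryant \cite{br}.

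\section{Notation}

We work over $\mathbb C$, with the following conventions.
\begin{itemize}
\item $X\subset\P^N$ is smooth and irreducible, of dimension $n$, degree $d$ and Picard number $\rho(X)$, and $H$ is its hyperplane class.
\item $\P(\F)=\operatorname{Proj}(\operatorname{Sym}\F)$. A \emph{linear $\P^k$-bundle} is a pair $(\P(\F),\O_{\P(\F)}(1))$, with $\F$ very ample of rank $k+1$ on a smooth variety.
\item $Q_n\subset\P^{n+1}$ is a smooth quadric. Its spinor bundles are twisted so as to be Ulrich.
\item If $Z\subset\P^N$ is smooth and irreducible of dimension $z\ge1$ and $\G$ is a bundle on $Z$, we set $\deg\G=c_1(\G)H^{z-1}/\deg Z$. The degree of a bundle on a linear space containing $Z$ is then unchanged by restriction to $Z$.
\end{itemize}

\section{Preliminary results}

For a line $L$ in a linear space $P\subseteq X$ we have
\begin{equation}\label{adj}
-K_X\cdot L=\dim P+1+\deg N_{P/X}.
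\end{equation}
If $L$ passes through a general point of $X$, then ${T_X}_{|L}$ is globally generated, hence so is ${N_{P/X}}_{|L}$.

We will use three known results.

\begin{thm}[{\cite[Main Thm.]{sa}}]\label{sato}
If $X$ is covered by linear spaces of dimension $f>\frac n2$, then $(X,\O_X(1))$ is a linear $\P^k$-bundle, possibly over a point, with $k\ge f$.
\end{thm}

\begin{lemma}\label{lines}
Let $n\ge3$, $d\ge2$ and let $L\subset X$ be a line with $-K_X\cdot L\ge n$. Then $-K_X\cdot L=n$, and either $X=Q_n$, or $X$ is a linear $\P^{n-1}$-bundle over a curve and $L$ lies in a fiber.
\end{lemma}
\begin{proof}
By \cite[Props.~7.2.2 and 7.2.3]{bs}, $K_X+nH$ is ample unless $X$ is one of these varieties. In the second case $K_X+nH$ is the pull-back of $K_B+\det\F$, which is ample because $n\ge3$.
\end{proof}

\begin{thm}[{\cite[Thm.~A]{cclmz}}]\label{multi}
Let $Y$ be an irreducible subvariety of a product of projective spaces with hyperplane classes $\xi_i$, and let $a_i\ge0$ satisfy $\sum a_i=\dim Y$. Then $Y\cdot\prod\xi_i^{a_i}>0$ if and only if, for every set $I$ of indices, the projection of $Y$ to the factors in $I$ has dimension at least $\sum_{i\in I}a_i$.
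\end{thm}

\section{Generalities on globally generated bundles}\label{sgg}

In this section $\E$ is a rank $r$ bundle on $X$, $V$ is a finite dimensional vector space and
\begin{equation}\label{ev}
0\to\M\to V\otimes\O_X\to\E\to0
\end{equation}
is exact. We view the fiber $\E_x^*$ as the annihilator of $\M_x$ in $V^*$. For an irreducible closed subvariety $Z\subseteq X$ we set
$$S_Z=\bigcap_{y\in Z}\E_y^*=H^0(\E^*_{|Z}),\qquad \E_Z^+=\ker(\E_{|Z}\to S_Z^*\otimes\O_Z).$$
Then $\E_{|Z}\cong\E_Z^+\oplus(S_Z^*\otimes\O_Z)$. The bundle $\E_Z^+$ is generated by $S_Z^\perp\subseteq V$, and $\Hom(\E_Z^+,\O_Z)=0$.

\begin{defi}
For $j\ge1$, let $Y_j=\{(x,v)\in X\times V^{\oplus j}:v(x)=0\}$ be the total space of $\M^{\oplus j}$. For $(x,v)\in Y_j$ we denote by $d_xv:T_xX\to\E_x^{\oplus j}$ the differential of $v$, and by $Z(x,v)$ the connected component through $x$ of the zero scheme of $v$. We set
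$$\lambda_j=\lambda_j(\E)=\max_{(x,v)\in Y_j}\rk d_xv,\qquad\lambda_0=0,\qquad\delta_j=\lambda_j-\lambda_{j-1}.$$
\end{defi}

In classical language, the $\delta_j$ are the Cartan characters of a general tangent space to the image of $X$ in the Grassmannian.

\begin{lemma}\label{zero}
Let $(x,v)\in Y_m$ be general. Then $Z=Z(x,v)$ is smooth of codimension $\lambda_m$, and $dv$ identifies $N_{Z/X}$ with a subbundle of $\E_{|Z}^{\oplus m}$ with trivial quotient. Under this identification
$$N_{Z/X}=(\E_Z^+)^{\oplus m}\oplus\O_Z^{\oplus b},\qquad b=\lambda_m-m\rk\E_Z^+.$$
\end{lemma}
\begin{proof}
Let $D$ be the image of the proper map $f:Y_m\to V^{\oplus m}$, whose fibers are the zero schemes. By generic smoothness, $f$ is smooth over a smooth neighborhood of $v$ in $D$. The tangent space to $Y_m$ at $(y,v)$ is $\{(t,u):d_yv(t)+u(y)=0\}$. Hence, for all $y\in Z$,
$$T_vD=\{u\in V^{\oplus m}:u(y)\in\operatorname{Im}d_yv\}.$$
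Thus the cokernel of $dv$ is $(V^{\oplus m}/T_vD)\otimes\O_Z$. The last assertion follows because $\E_Z^+$ maps to zero in any trivial bundle.
\end{proof}

\begin{lemma}\label{crit}
We have:
\begin{itemize}
\item[(i)] $r\ge\delta_1\ge\delta_2\ge\cdots$.
\item[(ii)] Let $r\ge k_1\ge\dots\ge k_m\ge1$ with $w=\sum k_i\le n$. Then $c_{k_1}(\E)\cdots c_{k_m}(\E)\ne0$ if and only if $k_1+\dots+k_j\le\lambda_j$ for $1\le j\le m$.
\end{itemize}
In particular, for $k\ge0$, we have $c_k(\E)\ne0$ if and only if $k\le\lambda_1$.
\end{lemma}
\begin{proof}
For general $x$ and general $v_i\in\M_x$, let $K_j=\bigcap_{i\le j}\ker d_xv_i$. The rank of $d_xv_{j+1}$ is $\delta_{j+1}$ on $K_j$ and $\delta_j$ on $K_{j-1}\supseteq K_j$. This gives (i).

In (ii), the product is an effective class \cite[Lemma 4.5]{blv2}, so it is nonzero if and only if its degree is positive. We may assume that $\M\ne0$. Set $\mu=\rk\M-1$ and let $\overline Y_j\subset X\times\P(V^*)^j$ be the variety of points $(x,[v_1],\dots,[v_j])$ with $v_i(x)=0$ for all $i$. It is irreducible of dimension $n+j\mu$, and its image in $\P(V^*)^j$ has dimension $\lambda_j+j\mu$ by Lemma \ref{zero}. Its class is $\prod_i\sum_kc_k(\E)\xi_i^{r-k}$ and $\dim\P(V^*)=\mu+r$, so
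$$c_{k_1}(\E)\cdots c_{k_m}(\E)H^{n-w}=\overline Y_m\cdot H^{n-w}\prod_{i=1}^m\xi_i^{\mu+k_i}.$$
Apply Theorem \ref{multi} to $\overline Y_m\subset\P^N\times\P(V^*)^m$. The inequalities involving the factor $\P^N$ always hold. The others read $\sum_{i\in I}k_i\le\lambda_{|I|}$.
\end{proof}

\begin{lemma}\label{pk}
If $X=\P^k$ and $2\lambda_1\le k$, then $\rk\E_X^+=\lambda_1$.
\end{lemma}
\begin{proof}
The image $D\subseteq V$ of $Y_1$ is a closed irreducible cone of codimension $r-\lambda_1$. The zero loci of two general elements $u,u'\in D$ have codimension $\lambda_1$ in $\P^k$, so they meet and $u+u'\in D$. Hence $D$ is a vector subspace. It is the union of the spaces $\M_y$, so $S_X=D^\perp$.
\end{proof}

\section{Generalities on Ulrich vector bundles}\label{sulr}

\begin{defi}\label{triples}
Let $\E$ be a bundle on $X$.
\begin{itemize}
\item As in \cite{lms}, $(X,\O_X(1),\E)$ is a \emph{linear Ulrich triple} over a smooth variety $B$ of dimension $b\ge1$ if $X$ is a linear $\P^{n-b}$-bundle $\pi:\P(\F)\to B$ and $\E=\pi^*(\G(\det\F))$, where $\G\otimes S^k\F^*$ has no cohomology for $0\le k\le b-1$.
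\item We call $(X,\O_X(1),\E)$ an \emph{almost linear Ulrich triple} if the following hold. There is a morphism $\pi:X\to B$ onto a smooth threefold whose scheme-theoretic fibers are lines, apart from a finite nonzero number of planes. Moreover $K_X+2H=\pi^*\A$ and $\E=\pi^*\H$, for bundles $\A,\H$ on $B$ such that
\begin{equation}\label{almost}
\H^*\otimes\A\otimes\pi_*\O_X(k)\ \text{ has no cohomology for }\ 0\le k\le2.
\end{equation}
\end{itemize}
\end{defi}

For the next lemma see \cite[Lemma 5.1]{blv1}, \cite[Prop.~2.5]{be} and \cite[Lemma 4.1]{lo}.

\begin{lemma}\label{ulr}
Let $\E$ be a rank $r$ Ulrich bundle on $X$. We have:
\begin{itemize}
\item[(i)] $\E$ and $\E^*(K_X+(n+1)H)$ are globally generated.
\item[(ii)] $c_1(\E)H^{n-1}=\frac r2(K_X+(n+1)H)H^{n-1}$.
\item[(iii)] If $d=1$, then $\E$ is trivial. If $X=Q_n$, then $\E$ is a sum of spinor bundles, each of rank $2^{\lfloor(n-1)/2\rfloor}$.
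\end{itemize}
Also, on a linear $\P^k$-bundle over a variety $B$ of positive dimension, a pull-back from $B$ is Ulrich if and only if it gives a linear Ulrich triple over $B$.
\end{lemma}

For an Ulrich bundle we use the notation of Section \ref{sgg} with $V=H^0(\E)$. Let $\Phi$ be the morphism $x\mapsto\E_x^*$ from $X$ to the Grassmannian of $V^*$, and set
$$\nu=\dim\Phi(X)=\max\{k:c_1(\E)^k\ne0\}.$$
For $\sigma\in V^*$, let $\Pi_\sigma=\{x\in X:\sigma\in\E_x^*\}$ be the zero scheme of the induced section of $\M^*$. If $\sigma\ne0$, it is the isomorphic image of the fiber of $\P(\E)\to\P(V)$ over $[\sigma]$.

\begin{thm}[{\cite[Thm.~2]{ls}}]\label{ls}
Let $\E$ be Ulrich. Then the scheme-theoretic fibers of $\Phi$, and the nonempty schemes $\Pi_\sigma$ with $\sigma\ne0$, are linear subspaces of $\P^N$.
\end{thm}

Differentiating the equations of $\Pi_\sigma$ gives a surjection
\begin{equation}\label{conormal}
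\M_{|\Pi_\sigma}\to N^*_{\Pi_\sigma/X},\qquad \M_x\ni u\mapsto\sigma\circ d_xu.
\end{equation}

\begin{lemma}\label{ext}
Let $\pi:X\to B$ be a linear $\P^k$-bundle with $k\ge2$, and let $\E$ be an Ulrich bundle of rank $r\ge2$. Suppose that $c_1(\E_{|F})\ne0$ and $c_2(\E_{|F})=0$ on a fiber $F$. Then there is an exact sequence $0\to\L\to\E\to\pi^*\H\to0$ with $\L$ a line bundle and $\H$ a bundle on $B$. If $B$ is a curve, then $\E$ is an Ulrich extension over $B$.
\end{lemma}
\begin{proof}
The Chern classes of $\E_{|F}$ do not depend on $F$. By Lemma \ref{pk}, $\E_{|F}\cong\O_F^{\oplus(r-1)}\oplus\O_F(a)$ for all $F$, with $a\ge1$. By Grauert's theorem, $\H=(\pi_*\E^*)^*$ is locally free of rank $r-1$ and $\E\to\pi^*\H$ is surjective. Let $\L$ be its kernel.

If $B$ is a curve, then $K_X+(n+1)H$ has degree $1$ on $F$, so $a=1$ by Lemma \ref{ulr}(i). Thus $\L=\O_X(1)\otimes\pi^*\A$. Now $\L(-p)$ has no cohomology for $2\le p\le n$, and $(\pi^*\H)(-p)$ has none for $1\le p\le n-1$. Since $\E$ is Ulrich, both $\L$ and $\pi^*\H$ are then Ulrich. This means that $\A$ and $\H(-\det\F)$ have no cohomology.
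\end{proof}

The \emph{Ulrich subvarieties} associated to an Ulrich bundle $\E$ with $c_2(\E)\ne0$ are the degeneracy loci of morphisms $\O_X^{\oplus(r-1)}\to\E$ that satisfy the regularity conditions in \cite[Def.~5.3]{blv2}. These conditions hold for a general morphism. We will only use that Ulrich subvarieties are reduced of pure codimension $2$, and that they all have the same number of connected components \cite[Prop.~6.1]{blv1}.

\section{Ulrich bundles with $c_1(\E)^4=0$}

Apart from the case $(n,\nu)=(4,3)$, the next statement is contained in \cite[Thm.~1 and Lemma 9.1]{blv2}. We give a uniform proof. Formal functions are used as in \cite{aw}.

\begin{prop}\label{c14}
Let $\E$ be an Ulrich bundle with $\nu\le\min\{3,n-1\}$. Then $(X,\O_X(1),\E)$ is $(\P^n,\O_{\P^n}(1),\O_{\P^n}^{\oplus r})$, or a linear Ulrich triple over a variety of dimension $\nu$, or $(n,\nu)=(4,3)$ and it is an almost linear Ulrich triple. Conversely, the bundle of an almost linear Ulrich triple is Ulrich.
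\end{prop}
\begin{proof}
If $\nu=0$, then $X$ is linear by Theorem \ref{ls} and $\E$ is trivial. Let $\nu\ge1$ and let $\pi:X\to B$ be the map with connected fibers in the Stein factorization of $\Phi$. Its scheme-theoretic fibers are those of $\Phi$, and $\E=\pi^*\H$. If $\pi$ is equidimensional, we have a linear Ulrich triple by \cite[Lemma 2.12]{lms}. Assume then that the union $\Sigma$ of the fibers of dimension greater than $n-\nu$ is nonempty. Note that $\pi(\Sigma)$ has codimension at least $2$ in $B$.

Let $L$ be a line in a general fiber, so that $-K_X\cdot L=n-\nu+1$. Every fiber is a linear space containing a limit of such lines, so every contracted curve is numerically proportional to $L$. Thus $\pi$ is the contraction of a $K_X$-negative extremal ray, and line bundles of degree $0$ on $L$ are pull-backs \cite[Thm.~3.7]{km}. A prime divisor contained in $\Sigma$ would then be the pull-back of a Cartier divisor supported on $\pi(\Sigma)$, which is impossible. Hence
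$$n-\nu+1\le\dim\Sigma\le n-2.$$
Therefore $\nu=3$ and $\Sigma$ is a finite union of fibers $P\cong\P^{n-2}$.

The bundle $N^*_{P/X}$ is globally generated, since $P$ is a scheme-theoretic fiber, and it has degree $1$ by \eqref{adj}. So it is uniform of rank two. By \cite{vdv}, either $N^*_{P/X}\cong\O_P\oplus\O_P(1)$, or $n=4$ and $N^*_{P/X}\cong T_{\P^2}(-1)$. In the first case $h^0(N_{P/X})=1$ and $h^1(N_{P/X})=0$. Then $P$ moves in a family of linear spaces, all contracted by $\pi$, contradicting $\dim\Sigma=n-2$. So the second case holds.

We have $H^1(S^k(T_{\P^2}(-1)))=0$ for $k\ge0$, and $\bigoplus_kH^0(S^k(T_{\P^2}(-1)))$ is a polynomial ring in three variables. By the theorem on formal functions, $\widehat\O_{B,\pi(P)}$ has a complete filtration with this associated graded ring, so it is a power series ring. Outside $\pi(\Sigma)$ the fibers have constant Hilbert polynomial, so $\pi$ is flat there. Hence $B$ is smooth. Also $K_X+2H=\pi^*\A$, as $(K_X+2H)\cdot L=0$.

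It remains to see that, for a fibration as in the definition of almost linear Ulrich triple, $\pi^*\H$ is Ulrich if and only if \eqref{almost} holds. For $k\ge-1$ the divisor $kH-K_X$ is $\pi$-ample, so $R^j\pi_*\O_X(k)=0$ for $j>0$. Serre duality gives
$$H^i((\pi^*\H)(-2-k))^*\cong H^{4-i}(\H^*\otimes\A\otimes\pi_*\O_X(k)),\qquad-1\le k\le2.$$
Since $\pi_*\O_X(-1)=0$, the claim follows.
\end{proof}

\section{Vanishing of products of Chern classes}

Throughout this section $\E$ is a rank $r$ Ulrich bundle on $X$. In the next three statements we fix $m\ge1$ such that
\begin{equation}\label{def}
\lambda_m<\min\{n,mr\},
\end{equation}
a general point $(x,v)\in Y_m$, and $Z=Z(x,v)$. We denote by $P$ the linear span of $Z$.

By Lemma \ref{zero}, $\dim Z\ge1$ and there is a nonzero $(\sigma_1,\dots,\sigma_m)\in S_Z^{\oplus m}$ with
\begin{equation}\label{rel}
\sum_{i=1}^m\sigma_i\circ d_yv_i=0\quad\text{for all }y\in Z.
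\end{equation}
For every nonzero $\sigma\in S_Z$, Theorem \ref{ls} gives $Z\subseteq P\subseteq\Pi_\sigma\subseteq X$.

\begin{prop}\label{key}
There is a subbundle $\R\subseteq\E_Z^+$ with $\Hom(\R,\O_Z(1))=0$ and $N_{Z/P}=\R^{\oplus m}$. Set $q=\rk\R$ and $e=\deg(\E_Z^+/\R)\ge0$. Then:
\begin{itemize}
\item[(i)] $\dim P=\dim Z+mq$ and $\deg N_{P/X}=me$.
\item[(ii)] If $(\sigma_1,\dots,\sigma_m)\in S_Z^{\oplus m}$ satisfies \eqref{rel} and $\sigma_i\ne0$, then
$$\dim\Pi_{\sigma_i}\ge\dim Z+mq+(m-1)e.$$
\end{itemize}
\end{prop}
\begin{proof}
For a bundle $\G$ on $Z$, let $\G^\flat$ be the intersection of the kernels of all morphisms $\G\to\O_Z(1)$. This operation commutes with direct sums, and $\O_Z^\flat=0$. A section of $N^*_{Z/P}(1)$ is a linear form on $P$ vanishing on all embedded tangent spaces of $Z$, so it is zero. On the other hand, $N_{Z/X}/N_{Z/P}={N_{P/X}}_{|Z}$ is a subbundle of ${N_{P/\P^N}}_{|Z}$, which is a sum of copies of $\O_Z(1)$. Hence $N_{Z/P}=N_{Z/X}^\flat$.

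By Lemma \ref{zero} we get $N_{Z/P}=\R^{\oplus m}$ with $\R=(\E_Z^+)^\flat$. In particular $\R$ is a globally generated subbundle. Moreover ${N_{P/X}}_{|Z}\cong(\E_Z^+/\R)^{\oplus m}\oplus\O_Z^{\oplus b}$, and (i) follows.

To prove (ii), we can take $i=1$. Set $\Pi=\Pi_{\sigma_1}$ and $\Pi'=\bigcap_j\Pi_{\sigma_j}$, so that $P\subseteq\Pi'\subseteq\Pi$. By \eqref{conormal} we have, on $P$, surjections
$$\M\to N^*_{\Pi/X},\quad u\mapsto\sigma_1\circ du,\qquad\quad\M^{\oplus m}\to N^*_{\Pi'/X},\quad(u_j)\mapsto\sum_j\sigma_j\circ du_j.$$
Pushing out \eqref{ev} and its $m$-fold direct sum, we obtain exact sequences of bundles on $P$
$$0\to N^*_{\Pi/X}\to\J\to\E\to0,\qquad0\to N^*_{\Pi'/X}\to\J'\to\E^{\oplus m}\to0,$$
where $\J$ is generated by $V$ and $\J'$ by $V^{\oplus m}$. The inclusion of the first summand gives $\J\subseteq\J'$, with
\begin{equation}\label{quot}
0\to N^*_{\Pi'/\Pi}\to\J'/\J\to\E^{\oplus(m-1)}\to0.
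\end{equation}

By \eqref{rel}, the section of $\J'$ defined by $v$ vanishes on $Z$. Its differential $N_{Z/P}\to\J'_{|Z}$ lifts the inclusion $\R^{\oplus m}\subseteq\E^{\oplus m}_{|Z}$. Restrict it to the first summand $\R$. The induced map $\R\to(\J'/\J)_{|Z}$ takes values in the left term of \eqref{quot}, which is a sum of copies of $\O_Z(-1)$. As $\R$ is globally generated, this map is zero.

Thus $\R$ lifts to a subbundle of $\J_{|Z}$. The quotient is globally generated, so
$$\deg\R\le\deg\J=\deg\E_{|Z}-\deg N_{\Pi/X},$$
that is, $\deg N_{\Pi/X}\le e$. By \eqref{adj} and (i),
$$\dim\Pi=\dim P+\deg N_{P/X}-\deg N_{\Pi/X}\ge\dim Z+mq+(m-1)e.\qedhere$$
\end{proof}

The assignment $(x,v)\mapsto S(x,v):=S_{Z(x,v)}$ defines a rational map from $Y_m$ to a Grassmannian of $V^*$, symmetric in $v_1,\dots,v_m$.

\begin{lemma}\label{const}
Suppose that either $\delta_m=\delta_{m+1}$, or $m\ge2$ and $\lambda_{m+1}<n$. Then, on a dense open subset of $Y_m$, the space $S(x,v)$ depends only on $x$.
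\end{lemma}
\begin{proof}
By symmetry, it suffices to show that $S(x,v)$ does not depend on $v_m$. Choose a general $v_{m+1}\in\M_x$. Set $\beta=\delta_{m+1}$ and $K_j=\bigcap_{i\le j}\ker d_xv_i$, so that $K_m=T_xZ$.

Assume first that $\delta_m=\beta$. We have
$$d_xv_{m+1}(K_m)\subseteq(\E_Z^+)_x\subseteq d_xv_m(K_{m-1}).$$
The first inclusion holds because $v_{m+1}\in S_Z^\perp$, the second because $N_{Z/X}$ contains the last summand of $(\E_Z^+)^{\oplus m}$. Both ends have dimension $\beta$, so the three spaces coincide. They are contained in $d_xv_{m+1}(K_{m-1})$, which has dimension $\delta_m=\beta$. Hence $S_Z\subseteq\E_x^*$ is the annihilator of $d_xv_{m+1}(K_{m-1})$, which does not involve $v_m$.

Now assume that $m\ge2$ and $\lambda_{m+1}<n$. Let $Z'=Z(x,v_1,\dots,v_{m+1})$, so that $\dim Z'=\dim Z-\beta\ge1$. Choose a solution of \eqref{rel} with $\sigma_i\ne0$ and set $\Pi=\Pi_{\sigma_i}$. Then $Z'\subseteq Z\subseteq\Pi$.

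For $y\in Z$ and $u\in\M_y$, the rank of $d_yu$ on $T_yZ$ is at most $\lambda_{m+1}-\lambda_m=\beta$, with equality for $(y,u)=(x,v_{m+1})$. By Lemma \ref{crit}, $c_\beta(\E_{|Z})\ne0$ and $c_{\beta+1}(\E_{|Z})=0$. Since $\Pi$ is a projective space and $\dim Z>\beta$, the same holds on $\Pi$. Thus
$$\lambda_1(\E_{|\Pi})=\beta.$$
It follows that $dv_{m+1}:{T_\Pi}_{|Z'}\to\E_{|Z'}$ has rank at most $\beta$ at every point. Its image contains the rank $\beta$ subbundle $dv_{m+1}({T_Z}_{|Z'})\cong N_{Z'/Z}$, hence equals it. Therefore $N_{Z'/Z}(-1)$ is globally generated, and so $N_{Z'/Z}\subseteq\E^+_{Z'}$. Lemma \ref{zero} gives the reverse inclusion. Thus $\E^+_{Z'}$ has rank $\beta$ and $\E^+_{Z'}(-1)$ is globally generated.

Apply Proposition \ref{key} to $Z'$, with $m+1$ in place of $m$ and with the relation $(\sigma_1,\dots,\sigma_m,0)$. The corresponding numbers $q,e$ satisfy $e\ge\beta-q$, because $(\E^+_{Z'}/\R)(-1)$ is globally generated. Hence
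$$\dim\Pi\ge(m+1)q+me\ge m\beta\ge2\beta.$$
By Lemma \ref{pk}, $\dim S_\Pi=r-\beta=\dim S_{Z'}$. As $S_\Pi\subseteq S_Z\subseteq S_{Z'}$, we get $S_Z=S_{Z'}$. Exchanging $v_m$ and $v_{m+1}$, we conclude that $S(x,v)=S(x,v_1,\dots,v_{m-1},v_{m+1})$.
\end{proof}

\begin{lemma}\label{fib}
Suppose that $S(x,v)$ depends only on $x$ on a dense open subset of $Y_m$. Then $F=\bigcap_{\sigma\in S_Z}\Pi_\sigma$ is a linear space through $x$ with trivial normal bundle, and
$$\lambda_m=\operatorname{codim}_XF+m\rk\E_F^+.$$
\end{lemma}
\begin{proof}
Since $S_Z\ne0$, $F$ is a linear space containing $Z$, and $S_F=S_Z$. Each $v_i$ restricts to a section of $\E_F^+$, so $N_{Z/F}\subseteq(\E_Z^+)^{\oplus m}$. We prove that equality holds.

Let $U\subseteq Y_m$ be the given open subset, shrunk so that it lies over the smooth locus used in the proof of Lemma \ref{zero}. Let $Z^\circ=\{y\in Z:(y,v)\in U\}$, which is dense in $Z$. Take $y\in Z^\circ$ and $u\in\M_y^{\oplus m}$. For small $\varepsilon$ we have $S(y,v+\varepsilon u)=S(y,v)=S_Z$. So the varieties $Z(y,v+\varepsilon u)$ form a smooth deformation of $Z$ inside $F$. The corresponding section of $N_{Z/X}\subseteq\E^{\oplus m}_{|Z}$ is $-u_{|Z}$, and therefore $u_{|Z}\in H^0(N_{Z/F})$. The spaces $\M_y$, for $y\in Z^\circ$, span $S_Z^\perp$, which generates $\E_Z^+$. This gives the equality.

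Lemma \ref{zero} now gives the formula for $\lambda_m$ and shows that ${N_{F/X}}_{|Z}$ is trivial. Hence $\deg N_{F/X}=0$. On each line of $F$ through $x$, the bundle $N_{F/X}$ is globally generated of degree $0$, hence trivial. So $N_{F/X}$ is trivial by \cite[Thm.~I.3.2.1]{oss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{prod}]
Suppose that $F$ exists through a general point $x$. For $u\in\M_x$ we have $d_xu(T_xF)\subseteq(\E_F^+)_x$, and $\rk\E_F^+\le s$. Hence $\lambda_m\le b+ms<w$, and the product vanishes by Lemma \ref{crit}(ii).

Conversely, suppose that the product vanishes. We claim that
$$\lambda_m<w\quad\text{and}\quad\delta_m\le k_m-1.$$
If $c_{k_1}(\E)\cdots c_{k_{m-1}}(\E)\ne0$, Lemma \ref{crit}(ii) gives $\lambda_{m-1}\ge w-k_m$ and $\lambda_m<w$, whence the claim. If all $k_i$ equal $k$, then $\lambda_j<jk$ for some $j\le m$. By Lemma \ref{crit}(i), $\delta_i<k$ for $i\ge j$, and the claim follows again.

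In particular \eqref{def} holds. If $\lambda_{m+1}=n$, then
$$\delta_{m+1}=n-\lambda_m\ge n-w+1\ge k_m-1\ge\delta_m,$$
so $\delta_{m+1}=\delta_m$. Thus Lemma \ref{const} applies in any case. Lemma \ref{fib} gives $F$, with $b+ms=\lambda_m<w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{powers}]
In case (i), $\E$ is pulled back from $\Phi(X)$, which has dimension less than $2m$. In case (ii), $c_2(\E)=c_1(\L)\pi^*c_1(\H)+\pi^*c_2(\H)$, so $c_2(\E)^{b+1}=0$. In both cases $c_2(\E)^m=0$.

Conversely, suppose that $c_2(\E)^m=0$ and $\nu\ge2m$. Theorem \ref{prod} gives linear spaces $F$ with $b+ms<2m$. They are not contracted by $\Phi$, since $b<\nu$. Hence $s=1$, $c_1(\E_{|F})\ne0$, $c_2(\E_{|F})=0$ and $b\le m-1<\frac n2$. By Theorem \ref{sato}, $X$ is a linear $\P^k$-bundle over a variety $B$ with $\dim B\le b<\dim F$. So $F$ lies in a fiber, and it equals that fiber because $\deg N_{F/X}=0$. Also $b\ge1$, as $\E$ is not trivial. Lemma \ref{ext} now gives (ii).
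\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In cases (i)--(iii) the bundle is Ulrich by Lemma \ref{ulr} and Proposition \ref{c14}. In case (iv) it is an extension of Ulrich bundles. In all cases $c_2(\E)^2=0$ by Corollary \ref{powers}.

Conversely, let $\E$ be Ulrich with $c_2(\E)^2=0$. If $c_1(\E)^4=0$, Proposition \ref{c14} gives (i), (ii) or (iii). Otherwise, by Corollary \ref{powers}, $X$ is a linear $\P^{n-1}$-bundle over a curve, with $c_1(\E_{|F})\ne0$ and $c_2(\E_{|F})=0$ on the fibers. Then Lemma \ref{ext} gives (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{picone}]
The exception is checked in Example \ref{spinor}. Suppose that a product $c_{k_1}(\E)c_{k_2}(\E)\cdots$ of degree at most $n$ vanishes, where $k_1\ge k_2\ge\dots\ge1$ and all factors are nonzero. Then $d\ge2$. By Lemma \ref{crit}(ii) there is $m\ge2$ with $\lambda_m<k_1+\dots+k_m$, so \eqref{def} holds. We use the notation of Proposition \ref{key} and set $z=\dim Z$.

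The linear spaces $\Pi_{\sigma_i}$ cover $X$. Since $\rho(X)=1$ and $d\ge2$, they have dimension at most $\frac n2$ by Theorem \ref{sato}. Hence
\begin{equation}\label{num}
2z+2mq+2(m-1)e\le n=z+\lambda_m<z+mr.
\end{equation}
As $2(m-1)\ge m$, this gives $r-2q>e\ge0$.

Since $X$ contains a line, $K_X+(n+1)H\equiv cH$ for an integer $c$. By Lemma \ref{ulr}(ii), $\deg\E_{|Z}=\frac{rc}2$. By Lemma \ref{ulr}(i), $\R^*(K_X+(n+1)H)$ is globally generated, so $\deg\R\le cq$. Thus $\frac{rc}2\le cq+e$, that is
$$c(r-2q)\le2e.$$
Therefore $c\le1$. By the Kobayashi--Ochiai theorem \cite{ko}, $X=Q_n$ and $c=1$.

Now $\R^*(1)$ is globally generated and has no sections. So $q=0$, $P=Z$ and $e=\frac r2$. By \eqref{adj} and Proposition \ref{key}(i), $n=z+1+\frac{mr}2$. The first inequality in \eqref{num} becomes $z+\frac{(m-2)r}2\le1$, whence $z=1$, $m=2$ and $n=r+2$. By Lemma \ref{ulr}(iii), $2^{\lfloor(n-1)/2\rfloor}$ divides $n-2>0$. So $n\in\{4,6\}$ and $\E$ is a spinor bundle.

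On $Q_4$, the class $c_2(\E)$ is that of a plane, so $c_2(\E)^2=1$. This contradicts $\lambda_2=n-z=3$. On $Q_6$ we have $c_4(\E)=0$ by Example \ref{spinor}, and $k_1+k_2>\lambda_2=5$. Hence the product is $c_3(\E)^2$.
\end{proof}

\section{Examples}

The first example shows the role of the hypotheses in Theorem \ref{prod}.

\begin{example}\label{spinor}
Let $\mathcal S$ be a spinor bundle on $Q_6$. By triality (see \cite{ot}), $Q_6$ is one of the two families of $\P^3$'s in another six-dimensional quadric $Q'$, and $\mathcal S$ is dual to the tautological bundle. A general hyperplane section of $Q'$ contains no $\P^3$, so $c_4(\mathcal S)=0$. Every pencil of hyperplane sections has a singular member, which contains $\P^3$'s of both families, so $c_3(\mathcal S)\ne0$. The sequence
$$0\to\mathcal S^*\to\O_{Q_6}^{\oplus8}\to\mathcal S\to0$$
gives $c_3(\mathcal S)^2=2c_2(\mathcal S)c_4(\mathcal S)=0$. No linear space of positive dimension in $Q_6$ has trivial normal bundle. Thus Theorem \ref{prod} fails for $c_3^2$ when $n=w+k_m-3=6$. It also fails for $m=1$, $k_1=4$, $n=6$.
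\end{example}

Next, we illustrate Corollary \ref{powers}(ii).

\begin{example}
Let $B$ be a smooth variety of dimension $b\ge1$ with an Ulrich line bundle $\A$, and let $\pi:X=B\times\P^k\to B$, with the Segre embedding. By the K\"unneth formula,
$$\E=(\A\boxtimes\O_{\P^k}(b))\oplus\pi^*(\A(k))^{\oplus(r-1)}$$
is Ulrich. For $r\ge2$ and $k\ge1$ its determinant is ample, and $c_2(\E)^{b+1}=0$. So all values of $b$ occur.
\end{example}

\begin{example}
When $b\ge2$, the line bundle $\L$ need not be Ulrich. On $\P^1\times\P^k$, with $k\ge1$, consider the extension
$$0\to\O(0,1)\to\E_0\to\O(k+2,0)\to0$$
given by a nondegenerate tensor in $H^1(\O_{\P^1}(-k-2))\otimes H^0(\O_{\P^k}(1))$. After twisting by $\O(-p,-p)$ with $1\le p\le k$, both line bundles have no cohomology. For $p=k+2$ their only nonzero cohomology groups are related by the connecting map
$$H^k(\O(0,-k-2))\to H^{k+1}(\O(-k-2,-k-1)),$$
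which is the given tensor, hence an isomorphism. It follows that $\E=\E_0\boxtimes\O_{\P^1}(k)$ is Ulrich on $X=\P^1\times\P^k\times\P^1$. It is as in Corollary \ref{powers}(ii), with $B=\P^1\times\P^1$ and $\L=\O(0,1,k)$. However $H^{k+2}(\L(-k-2))\ne0$.
\end{example}

\section{Ulrich bundles with $c_3(\E)=0$}

\begin{proof}[Proof of Theorem \ref{c3}]
The listed bundles are Ulrich with $c_3(\E)=0$, by Lemma \ref{ulr} and Whitney's formula. Conversely, let $\E$ be Ulrich with $c_3(\E)=0$. We can assume that $d\ge2$. If $c_2(\E)=0$, we have a linear Ulrich triple over a curve by \cite[Thm.~2]{blv1}.

Otherwise $\lambda_1=2$, so \eqref{def} holds with $m=1$. Let $Z=Z(x,v)$ and $P\subset X$ be as in Proposition \ref{key}. Then $\dim Z=n-2$, $\deg N_{P/X}\ge0$ and $\deg N_{Z/X}=\deg\E_{|Z}$.

If $P=Z$ and $\deg N_{P/X}=0$, then $\Phi$ contracts $Z$. So $\nu=2$, and Proposition \ref{c14} gives a linear Ulrich triple over a surface.

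In the remaining cases \eqref{adj} gives $-K_X\cdot L\ge n$ for all lines $L\subseteq P$, and Lemma \ref{lines} applies. If $X=Q_n$, then $P=Z$, because $X$ contains no linear $\P^{n-1}$. We get $1=\deg N_{Z/X}=\deg\E_{|Z}=\frac r2$, contradicting $r\ge3$. Hence $X$ is a linear $\P^{n-1}$-bundle over a curve and $Z$ lies in the fiber $F$ through $x$. Then $d_xv$ has rank $1$ on $T_xF$. Since $(x,v)$ is general, $\lambda_1(\E_{|F})=1$, and we conclude by Lemma \ref{ext}.
\end{proof}

\section{On connectedness of Ulrich subvarieties}

We first deal with rank two.

\begin{prop}\label{rk2}
Let $n\ge3$ and let $\E$ be a rank $2$ Ulrich bundle with $c_2(\E)\ne0$ whose general section has disconnected zero locus. Then $(X,\O_X(1),\E)$ is a linear Ulrich triple over a surface or an Ulrich extension over a curve.
\end{prop}
\begin{proof}
As $c_2(\E)\ne0$, we have $d\ge2$ and $\nu\ge2$. Moreover the projection
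$$f:\overline Y=\{(x,[v]):v(x)=0\}\to\P(V^*)$$
is surjective. The finite part of its Stein factorization has degree $t\ge2$. The $t$ components of a general fiber are numerically equivalent on $X$, so
\begin{equation}\label{div}
t\ \text{ divides }\ c_2(\E)\cdot W\ \text{ for every surface }W\subset X.
\end{equation}
Since $\P(V^*)$ is simply connected, purity of the branch locus shows that the finite part ramifies along a divisor. So there is a prime divisor $R\subset\overline Y$, with $f(R)$ a hypersurface, along which $df$ is not surjective.

Now $df$ fails to be surjective at $(x,[v])$ exactly when $d_xv$ does. This means that $v$ lies in
$$\M_{x,\sigma}=\{u\in\M_x:\sigma\circ d_xu=0\}$$
for some nonzero $\sigma\in\E_x^*$. These subspaces are parametrized by $\P^1$. By \eqref{conormal}, the codimension of $\M_{x,\sigma}$ in $\M_x$ equals that of $\Pi_\sigma$ in $X$, which is positive since $d\ge2$.

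We claim that $R$ dominates $X$. If not, $R$ is the inverse image of a prime divisor $D\subset X$. For $x\in D$ the spaces $\M_{x,\sigma}$ cover $\M_x$, so $\Pi_\sigma$ is a divisor for general $\sigma\in\E_x^*$. This divisor cannot vary with $\sigma$, for then $X$ would be contained in its embedded tangent space at $x$. So it is the fiber of $\Phi$ through $x$. As $\nu\ge2$, only finitely many fibers of $\Phi$ are divisors, and $D$ must be one of them. But then $\M_x$ is constant for $x\in D$ and $f(R)$ has codimension $2$, a contradiction.

Therefore, for general $x$, the union of the $\M_{x,\sigma}$ contains a hypersurface of $\M_x$. There are two possibilities.

\emph{Case 1: $\Pi_\sigma$ is a divisor for some $\sigma\in\E_x^*$.} By \eqref{adj} and Lemma \ref{lines}, $X$ is a linear $\P^{n-1}$-bundle over a curve and $F=\Pi_\sigma$ is a fiber. Since $\E_{|F}$ has a trivial summand, $c_2(\E_{|F})=0$. Since $\nu\ge2$, $c_1(\E_{|F})\ne0$. We conclude by Lemma \ref{ext}.

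\emph{Case 2: $\Pi=\Pi_\sigma$ has codimension $2$ for general $\sigma\in\E_x^*$.} Then $\Pi$ is a general fiber of $\P(\E)\to\P(V)$, so $K_\Pi=(K_X+\det\E)_{|\Pi}$. Hence $a:=\deg\E_{|\Pi}=\deg N_{\Pi/X}$. If $a=0$, then $\nu=2$ and we conclude by Proposition \ref{c14}.

If $a\ge1$, then by \eqref{adj} and Lemma \ref{lines} we have $a=1$, and $X$ is a quadric or a linear $\P^{n-1}$-bundle over a curve. On a quadric, $\E$ would be a spinor bundle on $Q_3$ or $Q_4$, with $c_2(\E)H^{n-2}=1$, contradicting \eqref{div}. So $\Pi$ lies in a fiber $F\cong\P^{n-1}$, and $\E_{|F}$ is globally generated of degree $1$. Then $0\le c_2(\E_{|F})\le c_1(\E_{|F})^2=1$, and \eqref{div} forces $c_2(\E_{|F})=0$. Lemma \ref{ext} applies again.
\end{proof}

\begin{proof}[Proof of Corollary \ref{conn}]
Suppose that the Ulrich subvarieties are disconnected. If $r\ge3$, then $c_3(\E)=0$ by \cite[Cor.~1]{blv1}. So, by Theorem \ref{c3} when $r\ge3$ and by Proposition \ref{rk2} when $r=2$, we have an Ulrich extension over a curve or a linear Ulrich triple over a surface. It remains to describe an Ulrich subvariety $Z$ in these two cases.

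For an Ulrich extension over a curve of genus $g$, we have $c_2(\E)\cdot F=0$ for every fiber $F$, so $Z$ lies in finitely many fibers. In each of them it is the degeneracy locus of a morphism $\O_F^{\oplus(r-1)}\to\O_F^{\oplus(r-1)}\oplus\O_F(1)$, hence a linear space. The number of components is therefore $c_2(\E)H^{n-2}=(r-1)(d+g-1)$. This is at least $2$, since $n\ge3$ and $\rho(X)\ge2$ force $d\ge3$.

For a linear Ulrich triple over a surface, $Z$ is a disjoint union of $c_2(\E)H^{n-2}$ fibers. Suppose that this number is $1$. By \cite[Thm.~3]{blv1}, an Ulrich bundle with $c_2=1$ on a surface has rank $2$, and the surface has degree at most $3$. Applying this to a surface section of $X$ gives $r=2$ and $d\le3$. Since $n\ge3$ and $\rho(X)\ge2$, $X$ is the Segre threefold $\P^1\times\P^2$. The base is then $\P^2$, with $\F=\O_{\P^2}(1)^{\oplus2}$. The conditions in Definition \ref{triples} say that $\G(1)$ is Ulrich on $\P^2$, hence trivial, so $\E=\O(0,1)^{\oplus2}$. For this bundle $Z$ is a line.
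\end{proof}

\end{document}
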